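\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern,amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\VV{\mathbb V}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\ord{ord}

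\title{Short proofs for sextic double solids\\ with a compound $A_n$ singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paemurru proved that an isolated $cA_n$ point of a sextic double solid has
$n\le 8$, sorted these 3-folds into eleven families, and showed that the general
Mori fibre spaces among them with $n\ge4$ are not birationally rigid. We give
short proofs of these results that can be checked by hand. The families are found
by completing squares, and one intersection number replaces seven explicit
constructions of Sarkisov links. No generality is needed: every terminal
$\QQ$-factorial sextic double solid with a $cA_n$ point, $n\ge4$, is birationally
non-rigid.
\end{abstract}

\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$. The Minimal Model Program turns a uniruled
3-fold into a Mori fibre space, and different outcomes are related by chains of
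Sarkisov links \cite{Cor95}. A terminal $\QQ$-factorial Fano 3-fold of Picard
number one is \emph{birationally rigid} if no other Mori fibre space is birational
to it.

Sextic double solids are a standard test of how singularities affect rigidity. The
smooth ones are rigid \cite{Isk80}. A factorial one is still rigid if it has only
ordinary double points \cite{CP10}, only isolated $cA_1$ points \cite{KOPP24}, or
only isolated $cA_1$ and ordinary $cA_2$ points \cite{KOP25}. Higher $cA_n$ points
were studied by Paemurru \cite{Pae24}, following work on quartic 3-folds in
\cite{AK16}; see \cite{DO25} for a survey. We give new proofs of both main theorems
of \cite{Pae24}. The first is a classification.

\begin{theorem*}[see Theorem~\ref{main:A}]
A sextic double solid with an isolated $cA_n$ point exists if and only if $n\le8$.
\end{theorem*}

Theorem~\ref{main:A} contains all five parts of \cite[Theorem~A]{Pae24}, including
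the eleven families and the statements on smoothness and factoriality. The
equations turn out to be short. For example, a sextic double solid with an isolated
$cA_8$ point is given by
\[
w^2=(x\beta+S)^2+A_0\beta^3+A_1\beta^2t+A_2\beta t^2+A_3t^3,\qquad \beta=xt+R,
\]
where $R$, $S$, $A_j$ are forms in $y,z,t$ of degrees $2$, $3$, $j$.

The second theorem concerns birational models.

\begin{theorem*}[see Theorem~\ref{main:B}]
Let $X$ be a terminal $\QQ$-factorial sextic double solid with a $cA_n$ point,
$n\ge4$. Then a weighted blowup of this point starts a Sarkisov link, and $X$ is
not birationally rigid.
\end{theorem*}

In \cite{Pae24} the link is constructed under a generality condition for each of
seven families, and non-rigidity for $n=5$ needs a further one. For general $X$ and
$n=4$, the inverse link goes back to Okada \cite{Oka14}. The constructions in
\cite{Pae24} also yield equations for the targets of the links. These are not part
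of the two theorems, and we do not compute them.

We now compare the proofs. In \cite{Pae24}, the families come from expanding the
splitting lemma to order nine in the coefficients of the sextic. We keep the sextic
in the form $G^2+\rho$ and improve $G$ as we go, so that only a leading term is
ever needed. Since $\rho$ ranges over a vector space, Bertini's theorem replaces
the dimension counts, and the Lefschetz theorem of Ravindra and Srinivas
\cite{RS06} replaces the Jacobian rank computations used for factoriality. Close
relatives of our polynomials $\beta$ and $x\beta+S$ occur in
\cite[Section~5]{Pae24} as extra coordinates.

The links in \cite{Pae24} are found by unprojection and by restricting toric 2-ray
games. We use the same kind of weighted blowup $Y\to X$, due to Kawakita
\cite{Kaw03}, but never embed $Y$. We observe that $-K_Y$ is nef and big, that all
$K_Y$-trivial curves lie in one prime divisor $T$, and that $K_Y^2\cdot T>0$. The
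link then exists by the Minimal Model Program. To see that it does not return to
$X$, we compare intersection numbers at its two ends, in the manner of Takeuchi
\cite{Tak89}. Non-rigidity is also proved by ruling out a self-link in
\cite[Section~8]{AO18}. No result of \cite{Pae24} is used in our proofs.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} collects the results that we quote. Theorem~\ref{main:A} is
proved in Section~\ref{sec:con}. Section~\ref{sec:div} describes the weighted
blowups, and Theorem~\ref{main:B} is proved in Section~\ref{sec:mod}. The last two
sections do not depend on Theorem~\ref{main:A}.

\section{Preliminaries}\label{sec:pre}

A \textbf{sextic double solid} is an integral hypersurface
$X=\VV(w^2-F)\subseteq\PP(1,1,1,1,3)$, where $F(x,y,z,t)$ is a sextic form. Its
singular points are the points over the singular points of $\VV(F)\subseteq\PP^3$.
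We write $H$ for the pullback of a plane. Then $-K_X\sim H$ and $H^3=2$, and the
sections of $H$ and $2H$ are the linear and the quadratic forms in $x,y,z,t$.

\subsection{Singularity theory}\label{sec:sing}

The symbol $O(d)$ stands for a convergent power series with no terms of degree less
than $d$, and $h_d$ is the degree $d$ part of a power series $h$.

A 3-fold point is of type $cA_n$ if and only if it is analytically isomorphic to
$x_1x_2=h(y,z)$ with $\mult h=n+1$; see \cite[Theorem~2.8]{Kol98}. It is isolated
exactly when $h$ is reduced. Isolated $cA_n$ points and the quotient points
$\frac1r(-1,1,1)$ are terminal \cite{Rei87}.

Suppose that a sextic double solid has a $cA_n$ point with $n\ge2$. Move the point
to $P=[1,0,0,0,0]$ and put $f=F(1,y,z,t)$. The quadratic part of $w^2-f$ has rank
two, so after a linear change of $y,z,t$ we have
\begin{equation}\label{eq:rank}
f=t^2+O(3).
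\end{equation}
For any $f$ as in \eqref{eq:rank}, the surface $\partial_tf=0$ is a graph
$t=\tau(y,z)$ with $\tau=O(2)$. Taylor's formula in $t$ gives the classical
splitting lemma:
\begin{equation}\label{eq:split}
f=\theta^2+h,\qquad h=f(y,z,\tau),\qquad \theta=v\cdot(t-\tau),\qquad v(0)=1.
\end{equation}
Thus $w^2=f$ becomes $x_1x_2=h(y,z)$, where $x_1=w+\theta$ and $x_2=w-\theta$.

\subsection{\texorpdfstring{$\QQ$}{Q}-factoriality}

\begin{proposition}\label{prop:Cl}
If $X$ is a terminal $\QQ$-factorial sextic double solid, then $\Cl X=\ZZ H$. In
particular, every member of $|H|$ is a prime divisor.
\end{proposition}

\begin{proof}
We have $\Pic X=\ZZ H$ by the Lefschetz theorem for weighted complete intersections
\cite[Theorem~3.7]{Mor75}, and a $\QQ$-Cartier Weil divisor on a Gorenstein
terminal 3-fold is Cartier \cite[Lemma~5.1]{Kaw88}. See also
\cite[Remark~4.2]{KOPP24}.
\end{proof}

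\begin{theorem}[{\cite[Theorem~1]{RS06}}]\label{thm:RS}
Let $M$ be a normal projective variety of dimension at least four. Let $D$ be a
general member of an ample base point free linear system on $M$, not necessarily
complete. Then the restriction $\Cl M\to\Cl D$ is an isomorphism.
\end{theorem}

\subsection{Sarkisov links}

By a \textbf{divisorial contraction} we mean the contraction of a $K$-negative
extremal ray of a terminal $\QQ$-factorial projective 3-fold whose exceptional
locus is a divisor. Let $X$ be a terminal $\QQ$-factorial Fano 3-fold of Picard
number one. A \textbf{Sarkisov link} from $X$ is a diagram
\[
X\xleftarrow{\ \varphi\ }Y\dashrightarrow Y'\xrightarrow{\ \psi\ }Z
\]
in which $\varphi$ is a divisorial contraction, the middle map is a sequence of
anti-flips, flops and flips of terminal $\QQ$-factorial 3-folds, and $\psi$ is a
divisorial contraction to a Fano 3-fold or a Mori fibre space with $\dim Z>0$. Each
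3-fold from $Y$ to $Y'$ has two extremal rays. The link arrives along one and
leaves along the other.

The next lemma is the usual 2-ray game; compare \cite{Tak89} and
\cite[Section~2]{Cor00}.

\begin{lemma}\label{lem:game}
Let $\varphi\colon Y\to X$ be a divisorial contraction. Suppose that $-K_Y$ is nef
and big, and that the morphism $Y\to W$ to the anticanonical model contracts no
divisor. Then $\varphi$ starts a Sarkisov link in which $Y\dashrightarrow Y'$
consists of at most one flop, over $W$, followed by a possibly empty sequence of
flips.
\end{lemma}

\begin{proof}
For terminal 3-folds, flops and flips exist and preserve terminality and
$\QQ$-factoriality, and flips terminate; see \cite{Mor88} and
\cite[Chapters~3 and~6]{KM98}. If $-K_Y$ is ample, the second ray of $Y$ is
$K$-negative. Otherwise $Y\to W$ is the small contraction of that ray, and we flop
it. After a flop or a flip, $K$ is non-negative on the ray along which we arrived.
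As $-K$ is big, $K$ is not nef, so it is negative on the other ray. Contract that
ray, and flip if the contraction is small. The process ends with a Mori fibre space
or a divisorial contraction $Y'\to Z$. In the second case $Z$ has Picard number one
and $-K_Z$ is big, so $Z$ is Fano.
\end{proof}

\section{\texorpdfstring{Constructing sextic double solids with a $cA_n$ singularity}
{Constructing sextic double solids with a cAn singularity}}\label{sec:con}

\subsection{Splitting off an approximate square}

\begin{lemma}\label{lem:split}
Let $f=g^2+\rho$ with $g=t+O(2)$ and $\rho=O(3)$. Let $\Gamma$ be the surface germ
$g=0$, with coordinates $y,z$. Then the series $h$ in \eqref{eq:split} is
\[
h=\rho|_\Gamma-\tfrac14\,c\cdot(\partial_t\rho|_\Gamma)^2,
\qquad\text{where } c\in\CC\{y,z\},\ c(0)=1.
\]
\end{lemma}

\begin{proof}
Below, each $c_j$ is a unit with constant term $1$. In the coordinates $y,z,g$ we
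have $\partial_g=c_1\partial_t$. Write $\rho=\rho_0+\rho_1g+\rho_2g^2$, where
$\rho_0=\rho|_\Gamma$, $\rho_1=(c_1\partial_t\rho)|_\Gamma$ and $\rho_2(0)=0$. Then
$f=\rho_0+\rho_1g+c_2g^2$ and $\partial_gf=\rho_1+2c_3g$. So $g=-\rho_1/(2c_3)$ on
the surface $\partial_tf=0$. Substitute this into $f$.
\end{proof}

\subsection{Parameter spaces of sextic double solids}

\begin{notation}\label{not:fam}
The letters $R$, $S$, $A_j$, $B_j$ denote forms in $y,z,t$ of degrees $2$, $3$,
$j$, $j$. A bar means that we set $t=0$. Put
\[
\beta=xt+R,\qquad \gamma=x\beta+S.
\]
\textbf{Family $k$} consists of the hypersurfaces $X=\VV(w^2-F)$ with $F=G^2+\rho$
as in row $k$ of Table~\ref{tab:fam}. In family $7.i$, where $i\in\{1,2,3,4\}$, we
take
\[
R=qr+tR',\qquad S=qs+tS'.
\]
Here $R',S'$ are forms in $y,z,t$ of degrees $1,2$, and $q,r,s,e$ are forms in
$y,z$ of degrees $i-1$, $3-i$, $4-i$, $i+1$. In particular $r=0$ if $i=4$.

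The coefficients of all these forms are the \textbf{parameters} of the family. A
property holds for a \textbf{general} member if it holds outside a proper Zariski
closed set of parameters, and for a \textbf{very general} member if it holds
outside countably many such sets. Every member is singular at $P=[1,0,0,0,0]$.
\end{notation}

\begin{table}[ht]
\centering\small
\caption{The eleven families $w^2=G^2+\rho$}\label{tab:fam}
\medskip
\begin{tabular}{ccllc}
\toprule
$k$ & $G$ & $\rho$ & $h_{\lfloor k\rfloor+1}$ & parameters\\
\midrule
$1$ & $0$ & $x^4A_2+x^3A_3+x^2A_4+xA_5+A_6$ & & 80\\
$2$ & $x^2t$ & $x^3A_3+x^2A_4+xA_5+A_6$ & $\bar A_3$ & 74\\
$3$ & $x\beta$ & $x^2A_4+xA_5+A_6$ & $\bar A_4$ & 70\\
$4$ & $\gamma$ & $xA_5+A_6$ & $\bar A_5$ & 65\\
$5$ & $\gamma$ & $\beta A_4+A_6$ & $\bar A_6$ & 59\\
$6$ & $\gamma$ & $\beta A_4+tA_5$ & $-\bar S\bar A_4-\bar R\bar A_5$ & 52\\
$7.i$ & $\gamma$ & $e(r\beta-st)+t\beta A_3+t^2A_4$ & see \eqref{eq:h8} & 45\\
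$8$ & $\gamma$ & $A_0\beta^3+A_1\beta^2t+A_2\beta t^2+A_3t^3$ & see \eqref{eq:h9} & 36\\
\bottomrule
\end{tabular}
\end{table}

These are the families of \cite{Pae24} in different parameters; see
Remark~\ref{rem:dict}.

\begin{maintheorem}\label{main:A}
With Notation~\ref{not:fam}, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An isolated $cA_n$ point of a sextic double solid has $n\le8$.
\item A sextic double solid with an isolated $cA_n$ point is isomorphic to a member
of a family $k$ with $\lfloor k\rfloor=n$, by an isomorphism taking the point
to~$P$.
\item Let $k\ge2$. At $P$, every member of family $k$ has either a possibly
non-isolated $cA_m$ point with $m\ge\lfloor k\rfloor$, or the singularity
$\VV(x_1x_2)\subseteq\CC^4$.
\item A general member of family $k$ has a $cA_{\lfloor k\rfloor}$ point at $P$ and
is smooth elsewhere.
\item A very general member of family $k\ne7.4$ is factorial. Family $7.4$ has no
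terminal $\QQ$-factorial member.
\end{enumerate}
\end{maintheorem}

\subsection{\texorpdfstring{Bound $n\le8$ for an isolated $cA_n$ singularity}
{Bound n <= 8 for an isolated cAn singularity}}

Part (c) follows from \eqref{eq:split} and the next lemma.

\begin{lemma}\label{lem:lead}
In family $k\ge2$ we have $h=O(\lfloor k\rfloor+1)$, and $h_{\lfloor k\rfloor+1}$
is as in Table~\ref{tab:fam}. In families $7.i$ and $8$ it is, respectively,
\begin{align}
h_8&=-\tfrac14e^2r^2+eq\,(s^2-rs\bar R'+r^2\bar S')+q^2r\,(s\bar A_3+r\bar A_4),
\label{eq:h8}\\
h_9&=-(A_0\bar S^3+\bar A_1\bar S^2\bar R+\bar A_2\bar S\bar R^2+\bar A_3\bar R^3).
\label{eq:h9}
\end{align}
\end{lemma}

\begin{proof}
Set $x=1$ and apply Lemma~\ref{lem:split} with $g=G$. On $\Gamma$ we have $t=O(2)$,
so $A_j=\bar A_j+O(j+1)$. If $k\ge4$, then on $\Gamma$ we also have
\begin{equation}\label{eq:onGamma}
\beta=-S=-\bar S+O(4),\qquad t=\beta-R=-\bar R+O(3).
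\end{equation}
The term $(\partial_t\rho|_\Gamma)^2$ is $O(4)$ for $k=2$, $O(6)$ for $k=3$, $O(8)$
for $k=4,5,6$, and $O(12)$ for $k=8$. In these cases it does not contribute, and we
read the answer off $\rho|_\Gamma$.

In family $7.i$ we have $\partial_t\rho|_\Gamma=er+O(5)$, which gives the first term
of \eqref{eq:h8}. On $\Gamma$, the equations $\beta=-qs-tS'$ and $t=\beta-qr-tR'$
give $r\beta-st=-s\beta+t(sR'-rS')$. Now \eqref{eq:onGamma} gives the other two
terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}, parts \textup{(a)} and \textup{(b)}]
Let $X$ have an isolated $cA_n$ point. Moving it to $P$ puts $X$ in family~1. If
$n\ge2$, then \eqref{eq:rank} puts $X$ in family~2. The coordinates stay fixed from
now on, and $h_j=0$ for $j\le n$. Note that
\begin{equation}\label{eq:isol}
F\notin(t,N)^2\quad\text{for every form $N$ vanishing at $P$,}
\end{equation}
since otherwise $X$ is singular along $\VV(w,t,N)$.

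\emph{Step 1: from family $k$ to family $k+1$, where $2\le k\le5$ and $n>k$.}
Since $h_{k+1}=0$, the form $A_{k+1}$ is divisible by $t$. For $k=5$ this is all we
need. For $k=2,3,4$, write $A_{k+1}$ as $2tR$, $2tS$, $tB_4$ respectively, and use
\begin{align*}
(x^2t)^2+2x^3tR&=(x\beta)^2-x^2R^2,\\
(x\beta)^2+2x^2tS&=\gamma^2-2xRS-S^2,\\
xtB_4&=\beta B_4-RB_4.
\end{align*}

\emph{Step 2: from family $6$ to a family $7.i$, where $n\ge7$.}
If $\bar R=\bar S=0$, then $F=tN$ with $N(P)=0$, against \eqref{eq:isol}. So we can
write $\bar R=qr$ and $\bar S=qs$ with $q\neq0$ and $r,s$ coprime, taking $q=1$ if
$q$ is constant. Now $h_7=0$ says that $\bar A_4=er$ and $\bar A_5=-es$ for some
form $e$. Hence $X$ lies in family $7.i$ with $i=\deg q+1$.

\emph{Step 3: if $n\ge8$, then $q=1$.}
Suppose that a linear form $l$ divides $q$. Then $\beta,\gamma\in(t,l)$, so
\begin{equation}\label{eq:line}
F\equiv e(r\beta-st)\pmod{(t,l)^2}.
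\end{equation}
By \eqref{eq:isol}, $l\nmid e$. Reducing \eqref{eq:h8} modulo $l$ gives $l\mid r$,
and so $l\nmid s$. By the degrees of $q$ and $r$, either $r=0$ or both are linear.
In both cases $q\mid r$. Then $0=h_8\equiv eqs^2\pmod{q^2}$, so $l\mid es^2$, a
contradiction.

\emph{Step 4: from family $7.1$ to family $8$, where $n\ge8$.}
We complete the square twice, using the identity
\begin{equation}\label{eq:key}
R\beta-St=\beta^2-t\gamma.
\end{equation}
First, it gives $F=(\gamma-\frac12et)^2+\Phi(\beta,t)$, where
\[
\Phi(\xi,\eta)=e\,\xi^2+(A_3-eR')\,\xi\eta+(A_4+eS'-\tfrac14e^2)\,\eta^2.
\]
Replace $S$ by $S-\frac12et$, so that $F=\gamma^2+\Phi(\beta,t)$ and still
$\bar S=s$. By \eqref{eq:h8}, $\bar\Phi(s,r)=h_8=0$. Since $r$ and $s$ are coprime,
Gauss's lemma gives
\begin{equation}\label{eq:gauss}
\bar\Phi=(r\xi-s\eta)(\lambda\xi+\mu\eta)
\end{equation}
with $\lambda\in\CC$ and $\mu$ a linear form in $y,z$. So
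$\Phi=(R\xi-S\eta)(\lambda\xi+\mu\eta)+t\Psi$, where $\Psi$ is a quadratic form in
$\xi,\eta$ over $\CC[y,z,t]$. Put $L=\lambda\beta+\mu t$. By \eqref{eq:key} again,
\[
F=(\gamma-\tfrac12tL)^2+\bigl(\beta^2L-\tfrac14t^2L^2+t\Psi(\beta,t)\bigr).
\]
Here $\gamma-\frac12tL=x\tilde\beta+\tilde S$, with
$\tilde\beta=\beta-\frac12\lambda t^2$ and $\tilde S=S-\frac12t(\lambda R+\mu t)$.
The second summand lies in the ideal $(\beta,t)^3=(\tilde\beta,t)^3$ of the ring
$\CC[y,z,t,\tilde\beta]$. Hence $X$ lies in family~8, with $\bar R=r$ and
$\bar S=s$ coprime. This proves (b) for $n\le8$.

\emph{Step 5: $n\ge9$ is impossible.}
If $h_9=0$, then \eqref{eq:h9} shows that the quadratic form $r$ divides $A_0s^3$,
so $A_0=0$. It then divides $\bar A_1s^2$, so $\bar A_1=0$. Thus $t^2\mid\rho$ and
$F\in(t,\gamma)^2$, against \eqref{eq:isol}.
\end{proof}

\begin{remark}\label{rem:dict}
This remark translates to \cite[Notation~3.4]{Pae24} and is not used in the proofs.
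In terms of the forms $a_j,b_j$ used there, Step~1 produces
\begin{align*}
R&=a_2+2a_1t+2a_0t^2,\\
S&=(b_3-2a_1a_2)+(b_2-2a_1^2-2a_0a_2)t+(b_1-4a_0a_1)t^2+(b_0-2a_0^2)t^3.
\end{align*}
Conditions (3)--(6) there are the four divisibility conditions of Step~1. Mark the
forms $s,e,A_0,B_1$ of \cite{Pae24} with a star. Condition $(7.i)$ consists of the
four equations of Step~2, with
\[
s=s^*+2a_1r,\qquad e=2e^*-2q(b_2-6a_1^2+4a_0qr).
\]
Condition (8), normalized by $q=1$, is \eqref{eq:gauss} with $\lambda=8(A_0^*-a_0)$
and $\mu=2(B_1^*-b_1)-2\lambda a_1$. Steps 1--4 make no change of coordinates, so
corresponding families contain the same sextics with an isolated singularity
at~$P$.
\end{remark}

\subsection{\texorpdfstring{Smoothness outside the isolated $cA_n$ point}
{Smoothness outside the isolated cAn point}}

Fix general values of the parameters that occur in $G$. In family $7.i$ these
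include the coefficients of $q,r,s$. Then $\rho$ depends linearly on the remaining
parameters, so it ranges over a vector space $V$ of sextics. In every family,
\begin{equation}\label{eq:V}
t^5x,\ t^5y,\ t^5z,\ t^6\in V,
\end{equation}
where for $k\ge5$ we use $t^5x=t^4\beta-t^4R$.

\begin{proof}[Proof of Theorem~\ref{main:A}, part \textup{(d)}]
In family 1, a general $A_2$ has rank three. In the other families,
$h_{\lfloor k\rfloor+1}$ is not identically zero in the parameters, by
Lemma~\ref{lem:lead}. So $P$ is in general of type $cA_{\lfloor k\rfloor}$.

The parameters for which $X\setminus\{P\}$ is smooth form a constructible set. It
therefore suffices to treat a general $\rho\in V$. By Bertini's theorem, $\VV(F)$
is smooth outside the base locus of $\CC G^2+V$. Let $Q\ne[1,0,0,0]$ be a base
point. By \eqref{eq:V}, we have $t=0$ and $(y,z)\ne(0,0)$ at $Q$.

For $k\le5$ there is no such point, as $y^6,z^6\in V$. For $k=6,8$ we get
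$\beta=\gamma=0$ at $Q$, so $\bar R=\bar S=0$ there. This is impossible for general
$R,S$.

For $k=7.i$ we get $qr^2=q(xr+s)=0$ at $Q$. As $r,s$ are coprime, a linear factor
$l$ of $q$ vanishes at $Q$, and \eqref{eq:line} holds. If $i\le3$, then
$\bar F\equiv eqr^2\pmod{l^2}$, and $l$ is a simple factor of $eqr^2$ by
generality. If $i=4$, then $\partial_tF=-es\ne0$ at $Q$. In both cases $\VV(F)$ is
smooth at $Q$.
\end{proof}

\subsection{Factoriality}

\begin{proof}[Proof of Theorem~\ref{main:A}, part \textup{(e)}]
The divisor $T_X=\VV(t,w^2-\bar F)\in|H|$ is prime if and only if $\bar F$ is not a
square. In family 7.4 we have $\bar F=(qs)^2$, so the second claim follows from
Proposition~\ref{prop:Cl}.

Let $k\ne7.4$. Keep $G$ fixed as above and let $\rho\in V$ be general, so that $X$
is normal by (d). We claim that $X$ is factorial.

First, $T_X$ is prime. For $k\le5$, the form $\bar F(0,y,z)$ is a general binary
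sextic. For the other $k$ we have $\bar F=(x\bar R+\bar S)^2+\bar\rho$, where
$\bar\rho$ is $\bar R\bar A_4$, $eqr^2$ or $A_0\bar R^3$. This is a quadratic
polynomial in $x$ with discriminant $-4\bar R^2\bar\rho\ne0$.

Next, let $U\cong\mathbb A^4$ be the chart $t=1$ of $\PP(1,1,1,1,3)$. By
\eqref{eq:V}, the space $\CC(w^2-G^2)+V$ contains the functions $1,x,y,z,w^2-G^2$
on $U$. So it defines a finite morphism $U\to\mathbb A^d\subseteq\PP^d$. Let $M$ be
the normalization, in the function field of $U$, of the closure of the image. Then
$M\to\PP^d$ is finite, and the preimage of $\mathbb A^d$ is $U$. The equation of
$X$ defines a general hyperplane in $\PP^d$, whose pullback $D\subseteq M$
satisfies $D\cap U=X\setminus T_X$. By Theorem~\ref{thm:RS}, the composite
\[
\Cl M\to\Cl D\to\Cl(X\setminus T_X)
\]
is surjective. It is also zero: since $\Cl U=0$, the group $\Cl M$ is generated by
divisors disjoint from $U$. Hence $\Cl X$ is generated by the Cartier divisor
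$T_X$, which proves the claim.

Finally, we can choose first $G$ and then $\rho$ so that, in addition, all the
parameters are algebraically independent over $\QQ$. Any two such tuples of
parameters are conjugate under a field automorphism of $\CC$, so the corresponding
3-folds are isomorphic as abstract schemes. Therefore every member with
algebraically independent parameters is factorial.
\end{proof}

\section{\texorpdfstring{Divisorial contractions with centre a $cA_n$ point}
{Divisorial contractions with centre a cAn point}}\label{sec:div}

Let $X$ be a terminal $\QQ$-factorial sextic double solid with a $cA_n$ point $P$,
$n\ge2$. Write $X$ near $P$ as $x_1x_2=h(y,z)$, as in Section~\ref{sec:sing}. Given
integers $r_1\ge r_2\ge1$ with $r_1+r_2=n+1$, let $\varphi\colon Y\to X$ be the
blowup with weights $(r_1,r_2,1,1)$ for $(x_1,x_2,y,z)$. Let $E$ be its exceptional
divisor, and write $H$ also for $\varphi^*H$.

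The morphism $\varphi$ is algebraic and projective. Indeed, let
$\tilde x_1,\tilde x_2\in\CC[y,z,t,w]$ be the Taylor polynomials of $x_1,x_2$ of
degree $n$. Embed the chart $x=1$ of $X$ in $\mathbb A^6$ by
$(\tilde x_1,\tilde x_2,y,z,t,w)$. The weights $(r_1,r_2,1,1,1,1)$ define the same
filtration of the local ring at $P$, hence the same blowup.

The next lemma is the simplest case of \cite[Theorem~1.13]{Kaw03}. We include the
proof.

\begin{lemma}\label{lem:blowup}
The morphism $\varphi$ is a divisorial contraction, and
\[
-K_Y\sim H-E,\qquad E^3=\frac1{r_1}+\frac1{r_2}.
\]
A power series in $x_1,x_2,y,z$ of weight $d\le n$ vanishes to order exactly $d$
along $E$.
\end{lemma}

\begin{proof}
The $y$-chart of $Y$ is $x_1x_2=h(y,yz)/y^{n+1}$. The right-hand side defines the
strict transform of the reduced curve $h=0$, so it is reduced. Hence this chart has
only isolated $cA$ points, and so has the $z$-chart. On the $x_1$-chart the
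equation eliminates $x_2$ and leaves the quotient $\frac1{r_1}(-1,1,1)$. The
$x_2$-chart is similar. So $Y$ is terminal.

The divisor $E$ is the integral surface $x_1x_2=h_{n+1}$ of degree $r_1+r_2$ in
$\PP(r_1,r_2,1,1)$. It is $\QQ$-Cartier with $-E|_E=\mathcal O(1)$. This gives
$E^3$ and the last claim. It also shows that $Y$ is $\QQ$-factorial of Picard
number two, since $\Cl Y=\ZZ H\oplus\ZZ E$. By adjunction, the discrepancy is
$(r_1+r_2+2)-1-(r_1+r_2)=1$.
\end{proof}

We will apply the following observation at both ends of the link.

\begin{lemma}\label{lem:nef}
Let $\psi\colon Y'\to Z$ be a divisorial contraction to a sextic double solid, with
exceptional divisor $E'$. If $h^0(-K_{Y'})\ge3$, then $\psi(E')$ is a point and
$-K_{Y'}$ is nef.
\end{lemma}

\begin{proof}
We have $-K_{Y'}=\psi^*(-K_Z)-aE'$ with $a>0$. So the sections of $-K_{Y'}$ are
linear forms on $Z$, and they vanish on $\psi(E')$. Three independent linear forms
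have only finitely many common zeros on $Z$. Hence $\psi(E')$ is a point, and every
base curve of $|{-K_{Y'}}|$ is contracted by $\psi$. But $-K_{Y'}$ is positive on
contracted curves.
\end{proof}

\section{Birational models of sextic double solids}\label{sec:mod}

\begin{maintheorem}\label{main:B}
Let $X$ be a terminal $\QQ$-factorial sextic double solid with a $cA_n$ point $P$,
where $n\ge4$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $(n-1,2,1,1)$-blowup of $P$ starts a Sarkisov link.
\item This link ends in a Mori fibre space over a base of positive dimension, or in
a Fano 3-fold that is not a sextic double solid. In particular, $X$ is not
birationally rigid.
\end{enumerate}
\end{maintheorem}

\subsection{Existence of the link}

Keep the notation of Section~\ref{sec:div} and assume that $r_2\ge2$. By
\eqref{eq:split},
\begin{equation}\label{eq:t}
t=\tau(y,z)+\frac{x_1-x_2}{2v}.
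\end{equation}
So $m=\ord_Et=\min(\mult\tau,\,r_2)$ satisfies $2\le m\le r_2$. Let $T\sim H-mE$ be
the strict transform of the divisor $t=0$ on $X$. It is prime by
Proposition~\ref{prop:Cl}. Lemma~\ref{lem:blowup} gives
\begin{equation}\label{eq:numbers}
(-K_Y)^3=2-\frac1{r_1}-\frac1{r_2},\qquad
(-K_Y)^2\cdot T=2-\frac m{r_1}-\frac m{r_2}.
\end{equation}

\begin{proposition}\label{prop:link}
If $m<r_1$, then $\varphi$ starts a Sarkisov link as in Lemma~\ref{lem:game}.
\end{proposition}

\begin{proof}
The forms $y,z,t$ are sections of $-K_Y$. So $-K_Y$ is nef by Lemma~\ref{lem:nef},
and big by \eqref{eq:numbers}. Let $C$ be a curve with $K_Y\cdot C=0$. It is not
contracted by $\varphi$, so
\begin{equation}\label{eq:trivial}
E\cdot C=H\cdot C>0,\qquad T\cdot C=(1-m)\,H\cdot C<0.
\end{equation}
Thus $C\subseteq T$, and $T$ is the only divisor that the anticanonical morphism
could contract. It is not contracted, because $(-K_Y)^2\cdot T>0$ by
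\eqref{eq:numbers}.
\end{proof}

For $(r_1,r_2)=(n-1,2)$ and $n\ge4$ we have $m=2<r_1$. This proves
Theorem~\ref{main:B}(a).

\begin{remark}
The weights used in \cite{Pae24} are those with $r_1-r_2\le1$.
Proposition~\ref{prop:link} applies to them whenever $n\ge4$ is even. Since
$\tau=-\bar R+O(3)$, it also applies for odd $n\ge5$ if $\bar R\ne0$. For $n=5$
this is implied by the generality condition in \cite[Definition~5.1]{Pae24}. For
$n=7$ it always holds, as $\bar R=0$ leads to family 7.4.
\end{remark}

\subsection{The other end of the link}

\begin{proof}[Proof of Theorem~\ref{main:B}, part \textup{(b)}]
Let $(r_1,r_2)=(n-1,2)$, so that $T\sim H-2E$ and $-K_Y\sim T+E$. Suppose that the
link ends with a divisorial contraction $\psi\colon Y'\to Z$ to a sextic double
solid. The map $Y\dashrightarrow Y'$ is an isomorphism in codimension one, so it
preserves spaces of sections. We give divisors on $Y$ and their transforms on $Y'$
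the same names.

\emph{Step 1: the link has no flips.}
We have $h^0(-K_{Y'})=h^0(-K_Y)\ge3$. By Lemma~\ref{lem:nef}, $\psi$ contracts its
exceptional divisor to a point and $-K_{Y'}$ is nef. The last flip, if there were
one, would leave a $K$-positive curve on $Y'$. So $Y'$ is $Y$ or its flop over $W$.
By the projection formula on $W$, the two numbers in \eqref{eq:numbers} are the
same on $Y$ and $Y'$.

\emph{Step 2: $\psi$ contracts $T$.}
The divisor $\psi_*(T+E)\in|{-K_Z}|$ is prime by Proposition~\ref{prop:Cl}, so
$\psi$ contracts $T$ or $E$. Now $E$ is negative on the ray of $Y'$ that $\psi$
does not contract. Indeed, if $Y'=Y$, this is the ray of $\varphi$. Otherwise it is
spanned by the flopped curves, and $E$ is positive on the flopping curves by
\eqref{eq:trivial}. If $\psi$ contracted $E$, then the effective divisor $E$ would
be negative on both rays, which is absurd.

\emph{Step 3: the discrepancy of $\psi$.}
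Put $H'=\psi^*(-K_Z)=-K_{Y'}+aT$. Here $a$ is a positive integer, as $K_Z$ is
Cartier. Since $\psi(T)$ is a point, $(-K_{Y'})^2\cdot H'=H'^3=2$. So
\eqref{eq:numbers} gives
\[
2=\Bigl(\frac32-\frac1{n-1}\Bigr)+a\Bigl(1-\frac2{n-1}\Bigr),
\qquad\text{that is,}\qquad a=\frac{n+1}{2(n-3)}.
\]
This equals $\frac52,\frac32,\frac76,1$ for $n=4,5,6,7$, and it is less than $1$
for $n\ge8$. Therefore $a=1$ and $H'\sim2H-3E$. It follows that
$h^0(Y,2H-3E)=h^0(Z,-K_Z)=4$.

\emph{Step 4: counting quadrics.}
A section of $2H-3E$ is a quadric that vanishes to order at least three along $E$.
In the chart $x=1$, write it as $p(y,z)+ct+tB_1(y,z,t)$, where $\deg p\le2$,
$c\in\CC$ and $B_1$ is a linear form. Since $r_1\ge3$, \eqref{eq:t} shows that its
part of weight at most two is $p+c(\tau_2-\frac12x_2)$. By Lemma~\ref{lem:blowup}
this must be zero, so $c=0$ and $p=0$. Hence $h^0(Y,2H-3E)\le3$, a contradiction.
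\end{proof}

\end{document}
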